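\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\newenvironment{preuve}[1][Proof]{\noindent{\tt #1:}}{\hfill$\blacksquare$\bigskip}
\numberwithin{equation}{section}
\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\T{\mathcal{T}}
\def\fa{\mathfrak{a}}
\def\vv{\langle v\rangle}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\Dom{\mathrm{Dom}}

\begin{document}

\title{\sf Borel summability of the Chapman--Enskog expansion for the linearized Boltzmann and Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Chapman--Enskog expansion of the linearized Boltzmann equation is Borel summable for every inverse power potential, without angular cutoff. The same holds for the Landau equation with Coulomb interaction and for cutoff kernels with $-1\le\gamma\le1$. At small wave numbers, the Borel sum gives the evolution of the velocity moments up to an exponentially small error, even when the collision operator has no spectral gap.
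\end{abstract}

\section{Introduction}

This paper is concerned with the meaning of the Chapman--Enskog expansion when all of its terms are kept. We show that it is Borel summable, and that its sum is the exact hydrodynamics at small wave numbers, for three linearized collision operators:
\begin{enumerate}[i)]
\item The Boltzmann operator without cutoff, for all potentials $r^{-\ell}$, $\ell>1$.
\item The Landau operator, the Coulomb case included.
\item The Boltzmann operator with angular cutoff and $-1\le\gamma\le1$.
\end{enumerate}
In each case, a perturbation $m^2+mf$ of the Maxwellian $m^2=(2\pi)^{-3/2}e^{-|v|^2/2}$ obeys, to first order,
\begin{equation}\label{phys}
\partial_tf+v\cdot\nabla_xf+\varepsilon^{-1}Lf=0,\qquad x,v\in\R^3,
\end{equation}
where $\varepsilon$ is the Knudsen number. The operator $L$ is nonnegative in $L^2(\R^3_v)$, and its kernel has the orthonormal basis
$$\Phi=(\varphi_1,\dots,\varphi_5)=\big(m,\ v_1m,\ 6^{-1/2}(|v|^2-3)m,\ v_2m,\ v_3m\big).$$
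After a rotation and a change of the time unit, the Fourier mode $\xi$ solves
\begin{equation}\label{mode}
\partial_tf+B_kf=0,\qquad B_k=L+ikv_1,\qquad k=\varepsilon|\xi|.
\end{equation}
The method of Chapman and Enskog looks for solutions $f=\widehat\Psi\zeta$ determined by their density, momentum and energy $\zeta\in\mathbb C^5$. It leads to a closed system
$$\partial_t\zeta+ik\widehat A\,\zeta=0,\qquad \widehat A=A_0+kA_1+k^2A_2+\cdots,$$
whose truncations are the linearized Euler, Navier--Stokes, Burnett, \dots\ equations. The higher truncations may be unstable \cite{bob}, and summing the whole series is a central theme in the approach of Gorban and Karlin to Hilbert's sixth problem \cite{GK}. We ask whether the formula
\begin{equation}\label{question}
A(k)=\frac1k\int_0^\infty e^{-\tau/k}\Big(\sum_{n\ge0}A_n\frac{\tau^n}{n!}\Big)\d\tau
\end{equation}
makes sense for small $k>0$, the inner series being continued analytically, and whether this matrix governs the solutions of \eqref{mode}.

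For hard spheres the series converges, by a theorem of McLennan \cite{mcl}. For other cutoff hard potentials it is asymptotic \cite{grad,EP}, and expansions of finite order are available for large classes of operators with a spectral gap \cite{YY,GL}. Convergence cannot be expected in general. If the collision frequency behaves like $|v|^\rho$, each step of the recursion costs a factor $|v|^{1-\rho}$, and the series is known to diverge for a BGK model \cite{KK}. Recently, Kooshkbaghi \cite{ko} summed it by Borel's method for the one-dimensional BGK equation which conserves mass only, using an explicit dispersion relation. He asked whether summability persists when momentum and energy are conserved, and for a full collision integral. To our knowledge, this has not been answered for any Boltzmann or Landau operator with $\rho<1$. When $\rho<0$ there is a further difficulty: $L$ has no spectral gap \cite{caf}, so that perturbation theory does not provide a candidate for the sum.

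We give a positive answer for the models i)--iii). As for the anharmonic oscillator \cite{GGS}, we expand a resolvent for complex $k$ and appeal to a theorem of Watson's type. The missing gap is replaced by a translation of the velocity into the complex domain. Such deformations come from the theory of resonances \cite{AC,AH}, and have been applied to the Vlasov equation in \cite{CH}. Two observations make them effective here. First, by the conservation laws, a complex translation or a Gaussian weight changes the Dirichlet form of $L$ only through the Maxwellian which appears in it. No commutator estimate is therefore needed, even for singular kernels. Second, the admissible translations have size $\cos(\arg k)$, while the phase velocities to be computed lie within $O(|k|)$ of the real axis. The construction thus succeeds in a disc $\re(1/k)>R$, which is just the domain required by Nevanlinna's theorem. This is what allows us to reach the Coulomb case.

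Section 2 contains the general setting and the tools on Borel summation. In Section 3 we state the result for model i) and present the proof, postponing two propositions to the appendices. Models ii) and iii) are treated by the same method in Sections 4 and 5.\medskip

\noindent{\bf Notations.} We write $H=L^2(\R^3;\mathbb C)$, with norm $\|\cdot\|$, and $(f,g)=\int fg\,\d v$. This pairing is \emph{bilinear}. If $f$ and $g$ are rows of functions, $(f,g)$ is the matrix with entries $(f_i,g_j)$, and $|X|$ is the operator norm of a matrix $X$. The orthogonal projection onto $\mathrm{Ker}\,L$ is $P$, and $\mathcal P$ is the space of products of $m$ by a polynomial. We set
$$\vv=(1+|v|^2)^{1/2},\qquad E_a(v)=e^{-a|v|^2},\qquad f_u(v)=f(v_1+u,v_2,v_3),$$
where $u$ may be complex if $f\in\mathcal P$. By convention, $0^0=1$.

\section{On the Chapman--Enskog series and its summation}

We shall use three properties of $L$. They involve an exponent $\rho\le1$, to which we attach
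$$\alpha=\frac{1-\rho}2,\qquad \beta=\min\Big(1,\frac2{2-\rho}\Big).$$
In their statement, $f$ and $g$ are Schwartz functions.\medskip

$(\mathrm H1)$ The Dirichlet form $D(f,g)=(Lf,g)$ is invariant under orthogonal maps, and
$$D(f,g)=\int T_mf\;T_mg\,\d\mu,\qquad T_\chi f=\T\big[\chi(v)f(v_*)+f(v)\chi(v_*)\big].$$
Here $\mu$ is a measure in $(v,v_*)$ and an auxiliary variable, invariant under simultaneous translations of $v$ and $v_*$. The real linear operator $\T$ commutes with these translations and with multiplication by smooth functions of $v+v_*$ and $|v|^2+|v_*|^2$, and $\T1=0$.\smallskip

$(\mathrm H2)$ With $\|f\|_V^2=D(f,\bar f)+\|Pf\|^2$, one has $\|\vv^{\rho/2}f\|\le C\|f\|_V$.\smallskip

$(\mathrm H3)$ With $\|\chi\|_{\mathcal G}=\sup_v e^{|v|^2/8}(|\chi|+|\nabla\chi|)$, one has $\|T_\chi f\|_{L^2(\mu)}\le C\|\chi\|_{\mathcal G}\|f\|_V$.\medskip

Let $V$ be the completion of the Schwartz space for $\|\cdot\|_V$. In our three models it is a subspace of $L^2(\vv^\rho\d v)$. Indeed, if $f_n\to0$ in the latter space, then $T_mf_n\to0$ almost everywhere along a subsequence (Boltzmann), or as distributions on $\{v\neq v_*\}$ (Landau). We put
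$$W=V\cap H,\qquad Z=\{h\in W;\ v_1h\in H\},\qquad \mathcal V=\{f\in V;\ \vv^jf\in H\ \ \forall j\}.$$
For $k>0$, a function $f\in W$ belongs to $\Dom(B_k)$, with $B_kf=g\in H$, if
$$D(f,h)+ik(v_1f,h)=(g,h)\qquad\forall h\in Z.$$
We check in Appendix 2 that $-B_k$ generates a $c_0$--semigroup in $H$.

\begin{defi}
The Chapman--Enskog expansion is the pair of formal series $\widehat\Psi=\sum k^n\Psi_n$ and $\widehat A=\sum k^nA_n$, where the $\Psi_n\in\mathcal V^5$ are rows and the $A_n$ are $5\times5$ matrices, such that
\begin{equation}\label{CE}
(L+ikv_1)\widehat\Psi=ik\widehat\Psi\widehat A,\qquad(\Phi,\widehat\Psi)=I.
\end{equation}
\end{defi}
The first equation is understood in the dual space $V'$. There is at most one such pair, because \eqref{CE} gives $\Psi_0=\Phi$ and $A_n=(v_1\Phi,\Psi_n)$, and determines $L\Psi_n$ and $P\Psi_n$ from the preceding terms. Existence will be obtained in the course of the proof.

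Three other series are derived from \eqref{CE}. The moments $\widehat M_q=(q,\widehat\Psi)$, $q\in\mathcal P$, include the constitutive laws for the stress and the heat flux. The matrix $\widehat\Gamma=(\widehat\Psi,\widehat\Psi)$ will provide the initial value of the fluid variables. Finally, by the reflections in $v_2$ and $v_3$, $\widehat A$ is block diagonal, with blocks of sizes $3,1,1$. The first block of the real symmetric matrix $A_0=(v_1\Phi,\Phi)$ has the simple eigenvalues $0,\pm\sqrt{5/3}$. Hence the eigenvalues of $-ik\widehat A$ are formal power series $\widehat\lambda_1,\dots,\widehat\lambda_5$. They are the dispersion relations of the heat, sound and shear modes.

\begin{defi}
Let $\DD_R=\{k\in\mathbb C;\ \re(1/k)>R\}$. A holomorphic function $f$ on $\DD_R$, with values in a Hilbert space, has the expansion $\sum f_nk^n$ of order $\alpha$ if
$$\Big\|f(k)-\sum_{n<N}f_nk^n\Big\|\le C^{N+1}N^{\alpha N}|k|^N\qquad\forall k\in\DD_R,\ N\ge0.$$
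\end{defi}
The set $\DD_R$ is the open disc with diameter $(0,1/R)$. We recall Nevanlinna's theorem, in the form given by Sokal \cite{sok}. Its proof applies without change to vector-valued functions.

\begin{theo}\label{sokal}
If $f$ has the expansion $\sum f_nk^n$ of order $\alpha\le1$ in $\DD_R$, then $\mathcal Bf(\tau)=\sum f_n\tau^n/n!$ converges near $0$. It extends holomorphically to a half-strip around $[0,\infty)$, with at most exponential growth, and
$$f(k)=\frac1k\int_0^\infty e^{-\tau/k}\,\mathcal Bf(\tau)\,\d\tau\qquad\forall k\in\DD_R.$$
\end{theo}
The series is then said to be \emph{Borel summable}, with sum $f$. In particular, it determines $f$. The next lemma will carry such expansions through a nonlinear equation.

\begin{lemme}\label{crit}
Let $f$ be bounded and holomorphic in $\DD_R$, and let $r_N=c_0N^{-\alpha}$ with $c_0>0$. Assume that there is a constant $K$ and, for every $N\ge1$, a holomorphic function $g_N$ on $\{|k|<r_N\}$ such that $\|g_N\|\le K$ and
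$$\|f(k)-g_N(k)\|\le K(|k|/r_N)^N\qquad\text{for }k\in\DD_R,\ |k|<r_N.$$
Then $f$ has an expansion of order $\alpha$, equal modulo $k^N$ to the Taylor series of $g_N$.
\end{lemme}
\begin{preuve}
Letting $k\downarrow0$, we see that the Taylor coefficient $f_n$ of $g_N$ is the same for all $N>n$. Moreover $\|f_n\|\le Kr_N^{-n}$. If $|k|\le r_N/2$, Cauchy's inequalities bound the Taylor remainder of $g_N$ by $2K(|k|/r_N)^N$. If $|k|>r_N/2$, then
$$\|f(k)\|+\sum_{n<N}\|f_n\||k|^n\le(\sup\|f\|+2K)(2|k|/r_N)^N.$$
The required estimate follows in both cases.
\end{preuve}

\section{On the Boltzmann equation without cutoff}

\subsection{Statement of the result}

For $\sigma\in\mathbb S^2$, let $\theta$ be the angle between $\sigma$ and $v-v_*$, and let
$$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma.$$
The Dirichlet form of the linearized Boltzmann operator is that of $(\mathrm H1)$, with
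\begin{equation}\label{boltz}
\T F=\tfrac12\big(F(v',v_*')-F(v,v_*)\big),\qquad \d\mu=|v-v_*|^\gamma\, b(\cos\theta)\,\d\sigma\,\d v\,\d v_*.
\end{equation}
In this section $b$ is supported in $0<\theta\le\pi/2$, where it satisfies
\begin{equation}\label{kernel}
c\,\theta^{-1-2s}\le b(\cos\theta)\sin\theta\le C\theta^{-1-2s}.
\end{equation}
We assume $0<s<1$, $\gamma>-3$ and $\rho:=\gamma+2s\le1$. The potential $r^{-\ell}$, $\ell>1$, corresponds to $s=1/\ell$ and $\gamma=1-4/\ell$. It gives $\rho=1-2/\ell>-1$ and $\alpha=1/\ell$.

\begin{theo}\label{main}
There exist $R\ge1$ and $c>0$ with the following properties.
\begin{enumerate}[a)]
\item There are holomorphic functions $A$, $M_q$ $(q\in\mathcal P)$, $\Gamma$, $\lambda_1,\dots,\lambda_5$ on $\DD_R$ which have $\widehat A$, $\widehat M_q$, $\widehat\Gamma$, $\widehat\lambda_j$ as expansions of order $\alpha$. The $\lambda_j(k)$ are the eigenvalues of $-ikA(k)$. If $\rho\ge-1$, and in particular for every inverse power potential, all these series are Borel summable and these functions are their sums.
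\item For $p,q\in\mathcal P$, $0<k<1/R$ and $t\ge0$,
\begin{equation}\label{dyn}
\Big|\big(e^{-tB_k}p,q\big)-M_q(k)\,e^{-iktA(k)}\,\Gamma(k)^{-1}M_p(k)^{\mathsf T}\Big|\le C_{p,q}\,e^{-ckt-ct^\beta}.
\end{equation}
If $p\in\mathrm{Ker}\,L$, the estimate holds with an additional factor $k$ on the right.
\item If $\rho\ge0$, then $\widehat\Psi$ itself is Borel summable in $H^5$. For $0<k<1/R$, its sum satisfies $B_k\Psi(k)=ik\Psi(k)A(k)$, and the $\lambda_j(k)$ are eigenvalues of $-B_k$.
\end{enumerate}
\end{theo}

\begin{nb}
In the variables of \eqref{phys}, the error in \eqref{dyn} is $O\big(\exp(-c|\xi|t-c(t/\varepsilon)^\beta)\big)$ for $\varepsilon|\xi|<1/R$. Outside an initial layer it is smaller than any power of $\varepsilon$, uniformly in time.
\end{nb}

\begin{nb}
Part b) identifies the sums when there is no spectral gap. It shows that the Laplace transform of $(\Phi,e^{-tB_k}\Phi)$ differs from $(\lambda+ikA(k))^{-1}\Gamma(k)^{-1}$ by a function holomorphic in $\re\lambda>-ck$. Since $A(k)=A_0+O(k)$, we have $\re\lambda_j(k)=O(k^2)$. For small $k$, the $\lambda_j(k)$ are therefore exactly the poles, in this half-plane, of the continuation of $P(\lambda+B_k)^{-1}P$.
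\end{nb}

\subsection{Proof of Theorem \ref{main}}\label{secmain}

Property $(\mathrm H1)$ is clear from \eqref{boltz}. The collision kernel enters the proof only through the following lemma.

\begin{lemme}\label{verif}
Properties $(\mathrm H2)$ and $(\mathrm H3)$ hold.
\end{lemme}
\begin{preuve}
Let $J_G(f)=\int G(v_*)|f(v')-f(v)|^2\d\mu$. We use two known estimates. By \cite[Propositions 2.1 and 2.2]{amuxy},
$$J_{m^2}(f)+\|\vv^{\rho/2}f\|^2\le CD(f,\bar f)\qquad\text{if }Pf=0.$$
By \cite[Theorems 1 and 2, and Section 1.3]{GS}, for every Gaussian $G$ the quantity $J_G(f)+\|\vv^{\rho/2}f\|^2$ is equivalent to the square of the norm $N^{s,\gamma}$, which does not depend on $G$. Since $D$ and $J_G$ are monotone in $b$, only the bounds \eqref{kernel} matter here. Writing $f=Pf+(f-Pf)$, we obtain $(\mathrm H2)$ and $J_{E_{1/4}}(f)\le C\|f\|_V^2$.

Let $\|\chi\|_{\mathcal G}\le1$. The measure $\mu$ is invariant under the exchange of the two particles, and under the exchange of the velocities before and after collision. Hence
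\begin{align*}
\|T_\chi f\|_{L^2(\mu)}^2&\le\int|\chi(v_*')f(v')-\chi(v_*)f(v)|^2\d\mu\\
&\le2J_{E_{1/4}}(f)+2\int|\chi(v_*')-\chi(v_*)|^2|f(v)|^2\d\mu.
\end{align*}
The last integral is handled as in \cite{amuxy} for $\chi=m$. As $|v_*'-v_*|\le|v-v_*|\theta$,
$$|\chi(v_*')-\chi(v_*)|^2\le C\min(1,|v-v_*|^2\theta^2)\big(E_{1/8}(v_*)+E_{1/8}(v_*')\big).$$
By \eqref{kernel}, $\int b\,\min(1,r^2\theta^2)\,\d\sigma\le Cr^{2s}$. At fixed $v$, the first Gaussian thus contributes at most
$$C\int|v-v_*|^\rho E_{1/8}(v_*)\,\d v_*\le C\vv^\rho.$$
For the second one, we change variables $v_*\mapsto v_*'$ at fixed $(v,\sigma)$. The Jacobian is $(1+\cos\theta)/8\ge1/8$, we have $|v-v_*'|=|v-v_*|\cos(\theta/2)$, and the angle between $\sigma$ and $v-v_*'$ is $\theta/2$. The same bound follows, which proves $(\mathrm H3)$.
\end{preuve}

\emph{The rest of this section and the two appendices use only $(\mathrm H1)$--$(\mathrm H3)$.} For complex $u$ with $|u|<1$ and for $0\le a\le1/16$, we define
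\begin{gather*}
D_{u,a}(f,g)=\int T_{E_{-a}m_u}f\;T_{E_am_u}g\,\d\mu,\\
P_{u,a}(f,g)=\sum_{j=1}^5(E_a\varphi_{j,u},f)(E_{-a}\varphi_{j,u},g),\qquad \fa_{u,a}=D_{u,a}+P_{u,a}.
\end{gather*}
The index $a$ is omitted when it is zero. The forms are then symmetric, and $\fa_0(f,\bar f)=\|f\|_V^2$.

\begin{lemme}\label{deform}
\begin{enumerate}[i)]
\item These forms are bounded on $V$ and holomorphic in $u$, and
$$|\fa_{u,a}(f,g)-\fa_0(f,g)|\le C_0(|u|+a)\|f\|_V\|g\|_V.$$
\item For real $y$, the map $f\mapsto f_y$ is bounded on $V$, and $D_{u+y}(f_y,g_y)=D_u(f,g)$.
\item Multiplication by $E_a$ is bounded on $V$ and tends strongly to the identity as $a\downarrow0$. Moreover $D_u(E_af,g)=D_{u,a}(f,E_ag)$.
\item $D_u(\varphi_{j,u},\cdot)=0$ and $(\Phi_u,\Phi_u)=I$.
\end{enumerate}
The identities in ii) and iii) also hold with $P$ or $\fa$ in place of $D$.
\end{lemme}
\begin{preuve}
The maps $(u,a)\mapsto E_{\pm a}m_u$ are Lipschitz, and holomorphic in $u$, for the norm $\|\cdot\|_{\mathcal G}$. Thus i) follows from $(\mathrm H3)$ for $D_{u,a}$, and from $(\mathrm H2)$ for $P_{u,a}$. The identities for $P_{u,a}$ are immediate, and those for $D_{u,a}$ need only be checked on Schwartz functions.

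By $(\mathrm H1)$, $T_{\chi_y}f_y$ is a translate of $T_\chi f$. This gives the identity in ii), and also $\|T_mf_y\|_{L^2(\mu)}=\|T_{m_{-y}}f\|_{L^2(\mu)}\le C_y\|f\|_V$.

Since $\Theta_a=E_a(v)E_a(v_*)$ commutes with $\T$,
$$T_\chi(E_af)=\Theta_a\,T_{E_{-a}\chi}f.$$
Both sides of the identity in iii) are therefore equal to $\int\Theta_a\,T_{E_{-a}m_u}f\;T_{m_u}g\,\d\mu$. Taking $\chi=m$, we obtain the boundedness from $(\mathrm H3)$, and the strong convergence from $(\mathrm H3)$ and dominated convergence.

Finally, $m_u(v)\varphi_{j,u}(v_*)+\varphi_{j,u}(v)m_u(v_*)$ is a function of $v+v_*$ and $|v|^2+|v_*|^2$, so that $\T$ annihilates it. The entire function $(\Phi_u,\Phi_u)$ equals $I$ for real $u$, hence for all $u$.
\end{preuve}

We fix $\delta\in(0,1/64]$ with $16C_0\delta\le1$. For $|\vartheta|<\pi/2$, Lemma \ref{deform} gives
\begin{equation}\label{coer}
\re\big(e^{-i\vartheta}\fa_{u,a}(f,\bar f)\big)\ge\tfrac12\cos\vartheta\,\|f\|_V^2\qquad\text{if }|u|,\,a\le4\delta\cos\vartheta.
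\end{equation}
For $\re k>0$ we write $\vartheta=\arg k$ and $\eta=\eta(k)=\delta\cos\vartheta$. We make \eqref{CE} linear by freezing the matrix $A=A_0+X$. For a row $\Psi$, let
$$w\Psi=(v_1+u)\Psi-\Psi(A_0+X).$$
We consider the resolvent equation, read componentwise,
\begin{equation}\label{res}
\fa_u(\Psi,h)+ik(w\Psi,h)=(\Phi_u,h)\qquad\forall h\in Z.
\end{equation}
Its Neumann series has the partial sums $S_N(u,k,X)=\sum_{n<N}(-ik)^nU_n(u,X)$, where
\begin{equation}\label{iter}
U_0=\Phi_u,\qquad \fa_u(U_n,h)=(wU_{n-1},h)\qquad\forall h\in V.
\end{equation}
The main estimate is the following one, which is proved in Appendix 1.

\begin{propo}\label{key}
Let $\mathcal O=\{(k,X);\ k\in\DD_1,\ |X|<\eta(k)\}$.
\begin{enumerate}[i)]
\item For $|u|<4\delta$, the $U_n$ belong to $\mathcal V^5$ and are polynomials in $X$, with $\|U_n\|\le C^{n+1}n^{\alpha n}$ for $|X|\le1$. The matrices $(q_u,U_n)$, $q\in\mathcal P$, and $(U_n,U_l)$ do not depend on $u$.
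\item For $(k,X)\in\mathcal O$ and $u=-2i\eta(k)$, equation \eqref{res} has a unique solution $\Psi(k,X)\in W^5$. For $0\le a\le\eta$ and $N\ge0$,
\begin{equation}\label{rem}
\big\|E_{-a}\big(\Psi(k,X)-S_N(u,k,X)\big)\big\|\le C^{N+1}N^{\alpha N}|k|^N.
\end{equation}
\item With this choice of $u$, the matrices $(q_u,\Psi)$ and $(\Psi,\Psi)$ are holomorphic in $\mathcal O$.
\item If $\rho\ge0$ and $|k|$ is small, ii) also holds with $u=a=0$, and $\Psi$ is then holomorphic in $(k,X)$.
\end{enumerate}
\end{propo}

We now determine $X$. With $u=-2i\eta(k)$, put
$$F(k,X)=\big((v_1\Phi)_u,\Psi(k,X)\big)-A_0.$$
This function is holomorphic in $\mathcal O$. Since $((v_1\Phi)_u,\Phi_u)=A_0$, estimate \eqref{rem} with $N=1$ gives $|F|\le C_1|k|$. Let $R\ge\max(1,8C_1/\delta)$. For $k\in\DD_R$ we have $\cos\vartheta>R|k|$, so that
$$|F(k,X)|\le\eta/8\qquad\text{for }|X|<\eta.$$
By Cauchy's inequalities, $F(k,\cdot)$ is $\frac14$--Lipschitz on $\{|X|\le\eta/2\}$. It therefore has a unique fixed point $X(k)$. This point satisfies $|X(k)|\le C_1|k|$, and is holomorphic in $\DD_R$ by the implicit function theorem. We define
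$$A=A_0+X(k),\qquad\Psi_*=\Psi(k,X(k)),\qquad M_q=(q_u,\Psi_*),\qquad\Gamma=(\Psi_*,\Psi_*).$$
We enlarge $R$ so that $|kA|<1$ and $|\Gamma-I|\le1/2$. Let $J=(\Phi_u,\Psi_*)$. Testing \eqref{res} against the $\varphi_{j,u}$ gives $J+ik(A-JA)=I$, that is,
\begin{equation}\label{alg}
(J-I)(I-ikA)=0.
\end{equation}
Hence $J=I$, and \eqref{res} becomes the deformed version of \eqref{CE}:
\begin{equation}\label{inv}
D_u(\Psi_*,h)+ik\big((v_1+u)\Psi_*,h\big)=ik(\Psi_*A,h)\quad\forall h\in Z,\qquad(\Phi_u,\Psi_*)=I.
\end{equation}
For real $k$, let $B_{k,u}$ be defined like $B_k$, with $D_u$ and $v_1+u$ in place of $D$ and $v_1$. The following is proved in Appendix 2.

\begin{propo}\label{key2}
Let $u=-2i\delta$ and $0<k<1/R$, with $R$ large enough. Then $-B_k$ and $-B_{k,u}$ generate $c_0$--semigroups in $H$, and
\begin{enumerate}[i)]
\item $(e^{-tB_k}p,q)=(e^{-tB_{k,u}}p_u,q_u)$ for all $p,q\in\mathcal P$;
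\item if $E_{-\delta}g\in H$ and $(\Psi_*,g)=0$, then $\|e^{-tB_{k,u}}g\|\le Ce^{-\delta kt-ct^\beta}\|E_{-\delta}g\|$.
\end{enumerate}
\end{propo}

\begin{preuve}[Proof of Theorem \ref{main}]
a) We compare the fixed point problem with its truncations. Let
$$F_N(k,X)=\big(v_1\Phi,S_N(0,k,X)\big)-A_0,\qquad r_N=c_0N^{-\alpha}.$$
For $|k|<r_N$, $|X|\le1$ and $n<N$, we have $|k|^n\|U_n\|\le C(Cc_0)^n$. If $c_0$ is small, the $S_N$ are therefore bounded on this set, uniformly in $N$ and $u$, and $|F_N|\le C'c_0\le1/8$. It follows that $F_N(k,\cdot)$ is $\frac14$--Lipschitz on $\{|X|\le1/2\}$. It has a fixed point $X_N(k)$ there, holomorphic in the \emph{whole} disc $|k|<r_N$, with $X_N(0)=0$ and $|X_N|\le C'c_0$.

Let $k\in\DD_R$ with $|k|<r_N$. By Proposition \ref{key} i), $F_N=((v_1\Phi)_u,S_N(u,k,X))-A_0$. The Lipschitz bound and \eqref{rem} then give, for $c_0$ small,
$$|X(k)-X_N(k)|\le\tfrac43\,\big|(F-F_N)(k,X(k))\big|\le K(|k|/r_N)^N.$$
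Put $\Sigma_N(k)=S_N(0,k,X_N(k))$. By Cauchy's inequalities, $S_N$ is Lipschitz on $\{|X|\le1/2\}$, uniformly in $N$. Using \eqref{rem} and Proposition \ref{key} i) once more, we find
$$|M_q-(q,\Sigma_N)|+|\Gamma-(\Sigma_N,\Sigma_N)|\le K_q(|k|/r_N)^N.$$
By Lemma \ref{crit}, $X$, $M_q$ and $\Gamma$ have expansions of order $\alpha$.

To identify them, let $\widehat X$ be the expansion of $X$, and consider the formal series
$$\widetilde A=A_0+\widehat X,\qquad\widetilde\Psi=\sum_n(-ik)^nU_n(0,\widehat X).$$
Modulo $k^N$, they are the Taylor series of $A_0+X_N$ and $\Sigma_N$. Consequently $(v_1\Phi,\widetilde\Psi)=\widetilde A$, and the expansions of $M_q$ and $\Gamma$ are $(q,\widetilde\Psi)$ and $(\widetilde\Psi,\widetilde\Psi)$. By \eqref{iter}, $\widetilde\Psi$ is a formal solution of \eqref{res} with $u=0$ and $X=\widehat X$. The computation \eqref{alg} is valid for formal series, and shows that $(\widetilde\Psi,\widetilde A)$ solves \eqref{CE}. This pair is thus the Chapman--Enskog expansion.

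The form $D_u$ is invariant under the reflections in $v_2$ and $v_3$ for real $u$, hence for all $u$. So $F$ and $F_N$ preserve block diagonal matrices, and $X$, $X_N$ are block diagonal. The five eigenvalues of $A_0+X$ are holomorphic functions of a small block diagonal matrix $X$. After enlarging $R$ and reducing $c_0$, Lemma \ref{crit} applies to them as well.

If $\rho\ge-1$, then $\alpha\le1$, and Theorem \ref{sokal} completes the proof of a).\smallskip

b) Let $u=-2i\delta$. By \eqref{inv}, $B_{k,u}\Psi_*=ik\Psi_*A$, whence $e^{-tB_{k,u}}\Psi_*=\Psi_*e^{-iktA}$. We decompose
$$p_u=\Psi_*\zeta+g,\qquad\zeta=\Gamma^{-1}M_p^{\mathsf T}.$$
Then $(\Psi_*,g)=0$, and $\|E_{-\delta}g\|\le C_p$ by \eqref{rem} with $N=0$. Proposition \ref{key2} i) gives
$$(e^{-tB_k}p,q)=M_qe^{-iktA}\zeta+(e^{-tB_{k,u}}g,q_u),$$
and \eqref{dyn} follows from Proposition \ref{key2} ii). If $p=\Phi\zeta_0$, then $\zeta=\Gamma^{-1}\zeta_0=\zeta_0+O(k)$, and \eqref{rem} with $N=1$ gives $\|E_{-\delta}g\|\le C_pk$.\smallskip

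c) By Proposition \ref{key} iv), the construction can be repeated with $u=0$, for $R$ large. The new matrix has the same expansion $\widehat A$, so it coincides with $A$ by Theorem \ref{sokal}. Lemma \ref{crit} now applies to the $H^5$--valued function $\Psi_*$, with $g_N=\Sigma_N$. Hence $\Psi_*$ is the Borel sum of $\widehat\Psi$. Finally, \eqref{inv} says that $B_k\Psi_*=ik\Psi_*A$ and that the components of $\Psi_*$ are linearly independent.
\end{preuve}

\section{On the Landau equation}

\subsection{Statement of the result}

Let $\Pi$ be the orthogonal projection of $\R^3$ onto $(v-v_*)^\perp$. The linearized Landau operator has the Dirichlet form
$$D(f,\bar f)=\frac12\iint|v-v_*|^{\gamma+2}\,m(v)^2m(v_*)^2\,\Big|\Pi\Big(\nabla\frac fm(v)-\nabla\frac fm(v_*)\Big)\Big|^2\d v\,\d v_*.$$
The Coulomb interaction corresponds to $\gamma=-3$.

\begin{theo}\label{landau}
Let $-3\le\gamma\le-1$ and $\rho=\gamma+2$. Then the conclusions of Theorem \ref{main} hold for the Landau operator. In particular, its Chapman--Enskog expansion is Borel summable in the Coulomb case, for which $\alpha=1$ and $\beta=2/3$.
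\end{theo}

\begin{nb}
When $\alpha<1$, the disc $\DD_R$ contains a sector of opening greater than $\alpha\pi$, and Watson's classical theorem would be enough to recover the functions from their series. In the Coulomb case, we use that \eqref{rem} is uniform as $k$ tends to $0$ tangentially to the imaginary axis.
\end{nb}

\subsection{Proof of Theorem \ref{landau}}

According to Section \ref{secmain}, we only have to check $(\mathrm H1)$--$(\mathrm H3)$. We take
$$\T F=2^{-1/2}\,\Pi(\nabla_v-\nabla_{v_*})F,\qquad\d\mu=|v-v_*|^\rho\,\d v\,\d v_*,$$
the auxiliary variable being the index of the component. If $\Theta$ is a function of $v+v_*$ and $|v|^2+|v_*|^2$, then $(\nabla_v-\nabla_{v_*})\Theta$ is parallel to $v-v_*$. Thus $\T$ commutes with $\Theta$, in particular with $m(v)m(v_*)$, and $(\mathrm H1)$ follows.

Let $\nabla_\parallel f$ and $\nabla_\perp f$ be the components of $\nabla f$ parallel and orthogonal to $v$, and put
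$$Q_f(v)=|\nabla_\perp f|^2+\vv^{-2}|\nabla_\parallel f|^2+|f|^2.$$
Guo's coercivity estimate \cite{guo} states that $\int\vv^\rho Q_f\,\d v\le CD(f,\bar f)$ if $Pf=0$. Hence $\int\vv^\rho Q_f\,\d v\le C\|f\|_V^2$ for every $f$, which contains $(\mathrm H2)$.

Since $\Pi v=\Pi v_*$, we have $|\Pi v|/|v|\le\min(1,|v_*|/|v|)\le\sqrt2\,\langle v_*\rangle/\vv$. For $\|\chi\|_{\mathcal G}\le1$, this gives
$$\big|\T[f(v)\chi(v_*)]\big|^2\le CE_{1/8}(v_*)\,Q_f(v).$$
We integrate against $\mu$, using $\int|v-v_*|^\rho E_{1/8}(v_*)\,\d v_*\le C\vv^\rho$. The other term of $T_\chi f$ is symmetric, and $(\mathrm H3)$ follows.\hfill$\blacksquare$

\section{Collision kernels with angular cutoff}

We return to \eqref{boltz}. We now assume that $b$ is integrable on $\mathbb S^2$ and bounded below by a positive constant.

\begin{theo}
Let $-3<\gamma\le1$ and $\rho=\gamma$. Then the conclusions of Theorem \ref{main} hold. In particular, the Chapman--Enskog expansion is Borel summable for $-1\le\gamma\le1$.
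\end{theo}
\begin{preuve}
Property $(\mathrm H1)$ is unchanged. By \cite{mou}, $\|\vv^{\gamma/2}f\|^2\le CD(f,\bar f)$ if $Pf=0$, which gives $(\mathrm H2)$. The symmetries of $\mu$ yield
$$\|T_\chi f\|_{L^2(\mu)}^2\le4\int|\chi(v_*)|^2|f(v)|^2\d\mu\le C\|\chi\|_{\mathcal G}^2\|\vv^{\gamma/2}f\|^2,$$
and $(\mathrm H3)$ follows.
\end{preuve}

\begin{nb}
For hard spheres $\alpha=0$, and we recover the convergence proved in \cite{mcl}. For $\rho<-1$, we obtain the expansions of order $\alpha$ and the estimate \eqref{dyn}, but no summability. In that range $\alpha>1$, and a summation method of that order would require a continuation beyond the half-plane $\re k>0$, which we have not established.
\end{nb}

\section{Appendix 1: Proof of Proposition \ref{key}}

\noindent{\bf Step 1:} We begin with a solvability statement. Let $\mathfrak b$ be a bounded bilinear form on $W^n$ with $\re\mathfrak b(f,\bar f)\ge c\|f\|_W^2$, let $\kappa\in\R$, and let $G$ be a bounded linear form on $W^n$. We claim that there is a unique $f\in W^n$ such that
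$$\mathfrak b(f,h)+i\kappa\sum_j(f_j,v_1h_j)=G(h)\qquad\forall h\in Z^n,$$
and that it satisfies
\begin{equation}\label{energy}
\re\mathfrak b(f,\bar f)=\re G(\bar f).
\end{equation}
For existence, replace $v_1$ by a bounded truncation. The Lax--Milgram theorem gives solutions which are bounded in $W^n$ independently of the truncation, and any weak limit solves the equation. Next, if $f$ is any solution, take $h=E_a\bar f\in Z^n$ with $a>0$. The term containing $\kappa$ is purely imaginary. Taking real parts and letting $a\downarrow0$, we get \eqref{energy} from Lemma \ref{deform} iii). Uniqueness follows.\medskip

\noindent{\bf Step 2:} We call $(k,X,u)$ \emph{admissible} if
$$\re k>0,\qquad|u|<4\eta(k),\qquad\im u<-|X|.$$
For such a triple, $0\le a\le\eta$ and $G\in(V')^5$, consider
\begin{equation}\label{gen}
\fa_{u,a}(f,h)+ik(wf,h)=G(h)\qquad\forall h\in Z.
\end{equation}
We multiply by $e^{-i\vartheta}$ and sum over the components. Since $A_0$ is real and symmetric, it does not contribute to the real part of the resulting form. By \eqref{coer}, Step 1 applies with $\kappa=|k|$. There is thus a unique solution $f\in W^5$, and
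\begin{equation}\label{apriori}
\tfrac12\cos\vartheta\,\|f\|_V^2+|k|\,(-\im u-|X|)\,\|f\|^2\le\|G\|_{V'}\|f\|_V.
\end{equation}
If $(k,X)\in\mathcal O$ and $u=-2i\eta$, then $-\im u-|X|\ge\delta\cos\vartheta$ and $1\ge\cos\vartheta>|k|$. Therefore
\begin{equation}\label{loss}
\|f\|^2\le\frac{2\|G\|_{V'}^2}{\delta|k|\cos^2\vartheta}\le\frac2\delta\,|k|^{-4}\|G\|_{V'}^2.
\end{equation}
By Lemma \ref{deform} iii), if $f$ solves \eqref{gen} with $G=(E_{-a}g,\cdot)$, then $E_af$ solves it with $a=0$ and $G=(g,\cdot)$.\medskip

\noindent{\bf Step 3:} We prove iii). After division of \eqref{res} by $k$, the only unbounded term is $i(\Psi,v_1h)$, and it contains no parameter. The other terms are bounded forms on $W^5$ which depend holomorphically on $(k,X,u)$. By a Neumann series, the solution is holomorphic in the open set of admissible triples.

By Lemma \ref{deform} ii) and uniqueness, adding a small real number $y$ to $u$ replaces $\Psi$ by $\Psi_y$. Thus $(q_u,\Psi)$ and $(\Psi,\Psi)$ are holomorphic in $u$ and independent of $\re u$. For fixed $(k,X)$, they are therefore constant on the convex set of admissible $u$. Near any point of $\mathcal O$ they can be computed with one fixed value of $u$, so they are holomorphic in $\mathcal O$.\medskip

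\noindent{\bf Step 4:} We prove i). For $0\le a\le4\delta$, put $\|f\|_a=\|E_{-a}\vv^{\rho/2}f\|$. The dual form of $(\mathrm H2)$ is $\|g\|_{V'}\le C\|\vv^{-\rho/2}g\|$. Let $|u|<4\delta$ and $\|\vv^{-\rho}g\|_a<\infty$. By \eqref{coer} with $\vartheta=0$, we can solve $\fa_{u,a}(\tilde f,\cdot)=(E_{-a}g,\cdot)$ in $V$. By Lemma \ref{deform} iii), $f=E_a\tilde f$ is then the unique solution in $V$ of $\fa_u(f,\cdot)=(g,\cdot)$, and
$$\|f\|_a\le C\|\tilde f\|_V\le C\|\vv^{-\rho}g\|_a.$$
For $|X|\le1$ we have $|wU|\le C\vv|U|$ pointwise. Since $1-\rho=2\alpha$, it follows that
$$\|U_n\|_{a'}\le C\|\vv^{2\alpha}U_{n-1}\|_{a'}\le C(a-a')^{-\alpha}\|U_{n-1}\|_a,\qquad0\le a'<a\le4\delta.$$
We go from $a=4\delta$ to $a=2\delta$ in $n$ equal steps, and obtain $\|U_n\|_{2\delta}\le C^{n+1}n^{\alpha n}$. Hence, for every $j$,
\begin{equation}\label{gev}
\|E_{-\delta}\vv^jU_n\|\le C_j\,C^nn^{\alpha n}.
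\end{equation}
The solution operators used here are holomorphic in $u$, and so are the $U_n$. They are clearly polynomials in $X$. By uniqueness, $U_n(u+y,X)=U_n(u,X)_y$ for small real $y$. As in Step 3, $(q_u,U_n)$ and $(U_n,U_l)$ are independent of $u$.\medskip

\noindent{\bf Step 5:} We prove \eqref{rem}. Let $\Delta_N=\Psi-S_N\in W^5$, with $N\ge1$. By Lemma \ref{deform} iv), $\fa_u(\Phi_u,h)=(\Phi_u,h)$. Together with \eqref{res} and \eqref{iter}, this gives
$$\fa_u(\Delta_N,h)+ik(w\Delta_N,h)=(-ik)^N(wU_{N-1},h)\qquad\forall h\in Z.$$
By the last observation of Step 2 and uniqueness, \eqref{loss} applies to $E_{-a}\Delta_N$. With \eqref{gev}, it yields
$$\|E_{-a}\Delta_N\|\le C|k|^{N-2}\|E_{-a}wU_{N-1}\|_{V'}\le C^{N+1}N^{\alpha N}|k|^{N-2}.$$
The two lost powers of $k$ are recovered by writing, for $N\ge0$,
$$\Delta_N=(-ik)^NU_N+(-ik)^{N+1}U_{N+1}+\Delta_{N+2}.$$
Since $|k|<1$ and $(N+2)^{\alpha(N+2)}\le C^{N+1}N^{\alpha N}$, we obtain \eqref{rem}.\medskip

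\noindent{\bf Step 6:} Let $\rho\ge0$ and $u=a=0$. Then $\|f\|\le C\|f\|_V$, and $W=V$. For $(k,X)\in\mathcal O$ with $|k|$ small,
$$|k||X|\,\|f\|^2\le C^2\delta|k|\cos\vartheta\,\|f\|_V^2\le\tfrac14\cos\vartheta\,\|f\|_V^2.$$
The left-hand side of \eqref{apriori} is thus still coercive. Equation \eqref{gen} is uniquely solvable, with $\|f\|\le C|k|^{-1}\|G\|_{V'}$. The Neumann series argument of Step 3 and the whole of Step 5 apply, which proves iv).\hfill$\blacksquare$

\section{Appendix 2: Proof of Proposition \ref{key2}}

\noindent{\bf Step 1:} Let $0<k<1$, $|u|<4\delta$ and $0\le a\le\delta$. Define $B_{k,u,a}$ like $B_k$, with $D_{u,a}$ and $v_1+u$ in place of $D$ and $v_1$. The form $P_{u,a}$ is bounded on $H$, so that \eqref{coer} gives $\re D_{u,a}(f,\bar f)\ge\frac12\|f\|_V^2-C\|f\|^2$. By Step 1 of Appendix 1, $\lambda+B_{k,u,a}$ is onto for large real $\lambda$, and
\begin{equation}\label{real}
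\re(B_{k,u,a}f,\bar f)=\re D_{u,a}(f,\bar f)-k\,\im u\,\|f\|^2,\qquad f\in\Dom(B_{k,u,a}).
\end{equation}
The Lumer--Phillips theorem shows that $-B_{k,u,a}$ generates a $c_0$--semigroup. This includes $B_k=B_{k,0,0}$.

For large real $\lambda$, the argument of Step 3 of Appendix 1 shows that $((\lambda+B_{k,u})^{-1}p_u,q_u)$ is constant in the disc $|u|<4\delta$. Assertion i) follows from the uniqueness of Laplace transforms. Moreover, Lemma \ref{deform} iii) gives $B_{k,u}E_a=E_aB_{k,u,a}$ on $\Dom(B_{k,u,a})$, whence
\begin{equation}\label{inter}
e^{-tB_{k,u}}E_a=E_a\,e^{-tB_{k,u,a}}.
\end{equation}

\noindent{\bf Step 2:} From now on $u=-2i\delta$. Let $f,g\in\Dom(B_{k,u})$. We test the equation defining $B_{k,u}f$ against $E_ag$, and the one defining $B_{k,u}g$ against $E_af$. The terms containing $v_1+u$ are equal. Subtracting and letting $a\downarrow0$, we get $(B_{k,u}f,g)=(f,B_{k,u}g)$. Together with \eqref{inv}, this gives
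$$\big(\Psi_*,e^{-tB_{k,u}}g\big)=e^{-iktA^{\mathsf T}}(\Psi_*,g),$$
first on $\Dom(B_{k,u})$ and then on $H$. By \eqref{inter}, the closed subspace
$$H_a=\{f\in H;\ (\Psi_*,E_af)=0\}$$
is invariant under $e^{-tB_{k,u,a}}$. In particular, $H_a\cap\Dom(B_{k,u,a})$ is dense in $H_a$.\medskip

\noindent{\bf Step 3:} Let $f\in H_a\cap\Dom(B_{k,u,a})$. By \eqref{rem} with $N=1$,
$$|(\Phi_u,E_af)|=|(\Phi_u-\Psi_*,E_af)|\le Ck\|f\|.$$
Hence $|P_{u,a}(f,\bar f)|\le Ck\|f\|\,\|f\|_V$. For $k$ small, \eqref{coer} and \eqref{real} then give
\begin{equation}\label{diss}
\begin{split}
\re(B_{k,u,a}f,\bar f)&\ge\tfrac12\|f\|_V^2-Ck\|f\|\,\|f\|_V+2\delta k\|f\|^2\\
&\ge\tfrac14\|f\|_V^2+\delta k\|f\|^2.
\end{split}
\end{equation}

\noindent{\bf Step 4:} Let $g$ be as in ii). By density, we may assume that $E_{-\delta}g\in H_\delta\cap\Dom(B_{k,u,\delta})$, and then $g\in H_0\cap\Dom(B_{k,u})$. Put $z(t)=e^{\delta kt}e^{-tB_{k,u}}g$. We apply \eqref{diss} with $a=\delta$ and with $a=0$. Using \eqref{inter} and $(\mathrm H2)$, we obtain
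$$\|E_{-\delta}z(t)\|\le\|E_{-\delta}g\|,\qquad\frac{\d}{\d t}\|z\|^2\le-c\|\vv^{\rho/2}z\|^2.$$
If $\rho\ge0$, the second inequality proves ii) with $\beta=1$. If $\rho<0$, we split the velocities at $|v|=r$, following Caflisch \cite{caf}:
$$\|\vv^{\rho/2}z\|^2\ge\langle r\rangle^\rho\big(\|z\|^2-e^{-2\delta r^2}\|E_{-\delta}g\|^2\big).$$
Gronwall's lemma gives
$$\|z(t)\|^2\le\big(e^{-c\langle r\rangle^\rho t}+e^{-2\delta r^2}\big)\|E_{-\delta}g\|^2\qquad\forall r>0.$$
For $t\ge1$ we choose $r=t^{1/(2-\rho)}$. Both exponents are then comparable to $t^\beta$, and ii) follows.\hfill$\blacksquare$

\end{document}
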